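# Stationary realizations of the causal rate-distortion function without the Markov assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derpich, Guerrero and Østergaard showed that the causal information rate-distortion function of a κ-th order Markov source is approached by reconstructions that are jointly stationary with the source from time κ on. They deduced that it equals its two-sided stationary counterpart. We prove this equality for every stationary source and every Borel per-letter distortion, and give general conditions under which the infimum is attained. For Gaussian ARMA sources and positive hidden Markov sources, which in general have no finite Markov order, we construct causal reconstructions that are exactly optimal and exactly stationary after a finite time. Finally, we show that the time κ is best possible for Markov sources, and that no finite time suffices for general sources.

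## 1. Setting and results

### Definitions

The source is a stationary process on a standard Borel alphabet $\mathsf A$, and $X=(X_t)_{t\in\mathbb Z}$ is its two-sided extension. The reproduction alphabet $\mathsf B$ is standard Borel, and $d:\mathsf A\times\mathsf B\to[0,\infty]$ is Borel. The distortion of a block $Y_1^n$ is $\frac1n\sum_t Ed(X_t,Y_t)$. For a process we take the upper limit of these averages. Logarithms are natural unless stated otherwise, and $h_2$ is binary entropy.

A reconstruction is *causal from time $a$* if, for every $t$, the conditional law of its outputs up to time $t$, given all of $X$, depends only on $X_a^t$. We say **causal** when $a=1$ and **past-causal** when $a=-\infty$. A one-sided pair satisfying the usual Markov chains $Y_1^t - X_1^t - X_{t+1}^\infty$ becomes causal once $X_{\le0}$ is drawn conditionally independently of $Y$ given $X_1^\infty$.

The *rate* of a pair is $\bar I=\lim_n\frac1nI(X_1^n;Y_1^n)$. Infima over processes are taken over pairs for which this limit exists; our lower bounds also hold for the lower limit. Following [1], a one-sided pair is **$k$-quasi-jointly stationary ($k$-QJS)** if $(X_t,Y_t)_{t\ge k}$ is stationary and has the same rate as the whole pair.

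Subject to distortion at most $D$, define:

- $R_n(D)$, the infimum of $\frac1nI(X_1^n;Y_1^n)$ over causal blocks, and $\hat R(D)=\lim_nR_n(D)$;
- $R_c(D)$, the infimal rate of causal one-sided pairs;
- $R^{(k)}(D)$, the infimal rate of causal $k$-QJS pairs;
- $\bar R(D)$, the infimal rate of two-sided, stationary, past-causal pairs.

Let $D_0=\inf\{D:R_1(D)<\infty\}$, assumed finite. By convexity of mutual information in the channel, all these functions are infinite below $D_0$.

### Previous results

Gorbunov and Pinsker [2, Theorem 4], as restated in [1], reduced the two-sided problem to stationary pairs. They *assumed* that its value equals $\hat R$. A general one-sided stationarity theorem was claimed in [6], but [1] reports that its proof is flawed.

The strongest general result I know is [1, Theorem 4 and Corollary 1]. For a **Markov source of order κ**, under structural conditions on the fidelity criterion and the hypothesis $\hat R=R_c$, it gives
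$$R^{(\kappa)}=R_c=\bar R .$$
That paper also supplies sufficient conditions for $\hat R=R_c$. It does not show that any of these infima is attained.

Gauss–Markov sources admit explicit or semidefinite solutions [3,4,5]. Finite-horizon existence is known under regularity assumptions [7]. The recent paper [8] proves existence for noncausal problems with lower semicontinuous distortion on noncompact alphabets, and lists the causal case as open.

### New results

**Theorem 1 (all stationary sources).** For every stationary source, every Borel $d$ and every $D>D_0$,
$$R_c(D)=\hat R(D)=\bar R(D)=\lim_{k\to\infty}R^{(k)}(D).$$
If the source is Markov of order at most $\kappa$, where $\kappa\ge1$, then $R^{(\kappa)}(D)=R_c(D)$.

The last sentence recovers [1]. The main new inequality is $\hat R\le\bar R$: access to the infinite past never lowers the rate. In particular, the zero-delay Gaussian coding guarantee of [4], about 1.254 bits per sample above $\bar R$, transfers to $R_c$ without a Markov assumption.

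For a stationary pair, define a version of the quantized information rate of Dobrushin and Pinsker [9]:
$$I^*=\sup_q\ \liminf_n\tfrac1nI(q(X_1),\dots,q(X_n);Y_1^n),$$
where $q$ ranges over finite-valued Borel maps. Clearly $I^*\le\bar I$.

**Theorem 2 (attainment).** Let $\mathsf B$ be Polish, let all sets $\{y:d(x,y)\le c\}$ with $c<\infty$ be compact, and let $D>D_0$.

(a) If $I(X_0;X_{<0})<\infty$, some stationary past-causal pair has distortion at most $D$ and rate exactly $R_c(D)$. The information hypothesis cannot be dropped.

(b) If each $d(x,\cdot)$ is continuous, then for every stationary source $R_c(D)$ is the attained minimum of $I^*$ over stationary past-causal pairs with distortion at most $D$.

(c) In either case, $\hat R(D)$ is unchanged if past-causal blocks are admitted in $R_n(D)$. Consequently the hypothesis of Gorbunov and Pinsker holds.

Part (a) covers all discrete sources with $H(X_0)<\infty$ and all nondeterministic scalar Gaussian sources.

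**Theorem 3 (exact optimality after a finite transient).** Let $D>D_0$. In each of the following cases there are a finite $k$ and a causal $k$-QJS pair with distortion at most $D$ and rate exactly $R_c(D)$.

(a) The source is Markov of order $\kappa\ge1$ and the hypotheses of Theorem 2(a) hold. Here $k=\kappa$.

(b) The source is scalar Gaussian with a strictly positive rational spectral density, and $d(x,y)=(x-y)^2$.

(c) The alphabets are finite, $d$ is finite-valued, and the source is a finite-state hidden Markov process with positive transition and emission probabilities.

In (b) and (c), $k$ may depend on the source, $d$ and $D$.

**Theorem 4 (sharpness).** Let $S$ be any stationary binary process, with entropy rate $h(S)$. Let $\epsilon_k$ be the least probability of error in predicting $S_{k+1}$ from $S_1^k$, and let $\epsilon_\infty=\lim_k\epsilon_k$. There are a 16-letter stationary source and a $\{0,1\}$-valued distortion such that, in bits,
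$$R^{(k)}(0)=h(S)+1+\epsilon_k,$$
$$R^{(k)}(D)-R_c(D)\ge\epsilon_k-\epsilon_\infty-h_2(2D)-6D\qquad(0\le D\le\tfrac14).$$
Moreover:

(a) For every $\kappa\ge2$, some Markov source of order $\kappa$ has $R^{(\kappa-1)}(D)>R_c(D)$ for all small $D$.

(b) If the distortion value 1 is replaced by $\infty$, then $R^{(k)}(D)-R_c(D)=\epsilon_k-\epsilon_\infty$ for all $D>0$. This gap can be positive for every $k$ and can tend to zero arbitrarily slowly.

These theorems concern expected per-letter distortion. The axiomatic fidelity criteria of [1] are discussed after Lemma 6.

## 2. Preliminaries

If $Z_1,\dots,Z_j$ are conditionally independent given $X$, the chain rule gives
$$I(X;Z_1,\dots,Z_j)\le\sum_iI(X;Z_i).\tag{1}$$
Hence $nR_n$ is subadditive and $\hat R=\inf_nR_n$. Mixtures of causal kernels are causal, so $R_n$ and $\hat R$ are convex. Thus $\hat R$ is finite and continuous on $(D_0,\infty)$.

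Past-causality is equivalent to
$$E[f(X)\,g(Y_{t-j}^t)]=0\quad\text{whenever }E[f(X)\mid X_{\le t}]=0,\tag{2}$$
for all $t,j$ and all bounded $f,g$. If $\mathsf B$ is Polish, continuous $g$ suffice.

Our $\bar R$ agrees with that of [1]. There only $(X_1^\infty,Y_1^\infty)$ is required to be stationary. Its stationary extension satisfies (2): approximate $f$ in $L^1$ by a function of finitely many coordinates and shift to the right. The rate used there, $\lim_\ell\lim_n\frac1nI(X_{-\ell}^n;Y_1^n)$, is at least $\bar I$, with equality for two-sided stationary pairs.

Since $D_0<\infty$, we can fix a memoryless channel $W$ with finite mutual information and finite expected distortion for the input $X_0$.

**Lemma 5 (start-up).** Let $Y_k^\infty$ be causal, and let $(X_t,Y_t)_{t\ge k}$ be stationary with rate $r$ and distortion at most $D$. Suppose that
$$\limsup_n\tfrac1nI(X_1^n;Y_k^n)\le r.\tag{3}$$
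Then generating $Y_1^{k-1}$ by independent uses of $W$ gives a causal $k$-QJS pair with rate $r$ and distortion at most $D$.

*Proof.* The new outputs have finite expected distortion. By (1),
$$I(X_k^n;Y_k^n)\le I(X_1^n;Y_1^n)\le I(X_1^n;Y_k^n)+O(1).\qquad∎$$

Condition (3) is automatic if $(X_1^\infty,Y_k^\infty)$ is distributed as part of a stationary pair.

The *tiling* of a past-causal block of length $N$ is the random-phase construction of [2,1]. Choose $\tau$ uniformly in $\{0,\dots,N-1\}$, independently of $X$. Then apply shifted copies of the block kernel, conditionally independently, on the intervals $\tau+jN+[1,N]$, $j\in\mathbb Z$. The resulting pair is stationary and past-causal, and has the distortion of the block.

**Lemma 6.** For $D>D_0$, we have $\bar R(D)\le R_N(D)$ and $R^{(N)}(D)\le R_N(D)$.

*Proof.* Tile a causal block of finite information. For phase 0, the sequence $a_j=I(X_1^{jN};Y_1^{jN})$ is subadditive by (1). For any phase, $[1,n]$ contains at least $n/N-2$ whole blocks and is covered by at most $n/N+2$. Conditioning on $\tau$ changes mutual information by at most $\log N$. So the rate exists and equals $\lim_j a_j/(jN)\le a_1/N$.

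The block containing time $N$ starts at a positive time, so $Y_N^\infty$ is causal. Apply Lemma 5. ∎

*Remark.* Under the axioms of [1, Theorem 4], use the block itself for the first $N$ outputs and its tiling afterwards. Assumption 1 of [1], together with the stationarity and shift-invariance conditions there, makes this pair admissible. So $R_c=\inf_kR^{(k)}$ holds in that setting too, without the Markov or "first-samples" hypotheses.

## 3. Proof of Theorem 1

The difficulty is that $I(X;Y_1^n)$ can be infinite when $I(X_1^n;Y_1^n)$ is finite. We therefore quantize the output before removing its dependence on the distant past.

**Proposition 7.** Let $(X,Y)$ be stationary and past-causal with distortion at most $D$, where $D>D_0$. Assume either that $I(X_0;Y_0)<\infty$, or that $\mathsf B$ is Polish and each $d(x,\cdot)$ is continuous. Then $\hat R(D)\le I^*$.

*Proof.* We may assume $I^*<\infty$. Fix $\varepsilon\in(0,1)$ and $M\ge2(D+3)$.

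**Step 1: a finite output alphabet.** We find a finite-valued map $r$ on $\mathsf B$ and a kernel $K$ from its range to $\mathsf B$ with the following property. Setting $U_t=r(Y_t)$ and $d'(x,u)=\int(d(x,y)\wedge M)\,K(dy|u)$, we have
$$Ed'(X_0,U_0)\le D+\varepsilon .$$

In the continuous case, map $y$ to the nearest of the first $j$ points of a dense sequence, and use bounded convergence as $j\to\infty$.

In the other case, $(X_0,Y_0)$ has a density $f$ with respect to the product of its marginals. Let $K(\cdot|u)$ be the law of $Y_0$ given $U_0=u$. The joint density of $X_0$ and a sample from $K(\cdot|U_0)$ is the conditional expectation of $f$ given $(x,r(y))$ under the product measure. Along refining finite partitions that generate the Borel sets, it converges to $f$ in $L^1$. This suffices because $d\wedge M$ is bounded.

**Step 2: information about the whole source.** Put $b=H(U_0\mid U_{<0},X)$, so that $H(U_1^n|X)\ge nb$. By martingale convergence there are $\ell$ and a finite quantization $Z_t=q(X_t)$ with
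$$H(U_0\mid U_{-\ell}^{-1},Z_{-\ell}^{\ell})\le b+\varepsilon/2 .$$
The chain rule gives $H(U_1^n|Z_1^n)\le n(b+\varepsilon/2)+O(1)$. Therefore
$$I(X;U_1^n)\le I(Z_1^n;Y_1^n)+n\varepsilon/2+O(1).$$
Fix $n$ with $I(X;U_1^n)\le n(I^*+\varepsilon)$.

**Step 3: a finite past.** By past-causality,
$$P(U_1^n=u_1^n\mid X)=\prod_{t=1}^np_t(u_t\mid u_1^{t-1},X_{\le t}).$$
For each fixed $u_1^t$, replace $p_t$ by its conditional expectation given $X_{1-m}^t$. This defines a block $U'$ that is causal from time $1-m$.

As $m\to\infty$, the conditional law of $U'$ given $X$ converges almost surely to that of $U_1^n$. The alphabet is finite, so entropies, conditional entropies and expected values of $d'$ converge. Fix $m$ such that $I(X;U')\le n(I^*+2\varepsilon)$ and the $d'$-distortion is at most $D+2\varepsilon$.

**Step 4: a causal block.** Let $N=m+jn$. Output a constant at the first $m$ times. Then use $j$ conditionally independent shifted copies of $U'$, and pass each symbol through $K$. The resulting block $Y'$ is causal. By (1), for large $j$,
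$$\tfrac1NI(X;Y')\le I^*+2\varepsilon,\qquad \tfrac1N\sum_tE[d(X_t,Y'_t)\wedge M]\le D+3\varepsilon .$$

**Step 5: removing the truncation.** Let $F_t=1\{d(X_t,Y'_t)>M\}$. The average of $EF_t$ is at most $p=(D+3)/M\le1/2$. Where $F_t=1$, replace $Y'_t$ by a fresh sample from $W(\cdot|X_t)$. This gives a causal block $Y''$.

Let $\nu$ be the output law of $W$. The functions
$$i(x)=\mathrm{KL}(W(\cdot|x)\,\|\,\nu),\qquad w(x)=\int d(x,y)\,W(dy|x)$$
are integrable. Hence
$$\tfrac1N\sum_tE[F_t\,(i+w)(X_t)]\le\eta_M:=\inf_{c\ge0}\big\{cp+E\big((i+w)(X_0)-c\big)^+\big\},$$
and $\eta_M\to0$ as $M\to\infty$. The distortion of $Y''$ is at most $D+3\varepsilon+\eta_M$. Also
$$I(X;Y'')\le I(X;Y')+H(F)+I(X;Y''|Y',F)\le I(X;Y')+Nh_2(p)+\sum_tE[F_t\,i(X_t)].$$
For the last term, compare the conditional law of $Y''$ with the law that places independent $\nu$-samples at the flagged times. We obtain
$$\hat R(D+3\varepsilon+\eta_M)\le I^*+2\varepsilon+h_2(p)+\eta_M .$$
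Let $\varepsilon\to0$ and $M\to\infty$, and use the continuity of $\hat R$. ∎

*Proof of Theorem 1.* Restricting a causal process to long initial blocks gives $R_c(D)\ge\hat R(D+\varepsilon)$ for every $\varepsilon>0$. With continuity and Lemma 6,
$$\hat R(D)\le R_c(D)\le R^{(k)}(D)\le R_k(D)\longrightarrow\hat R(D).$$
Lemma 6 also gives $\bar R\le\hat R$. A stationary pair of finite rate has $I(X_0;Y_0)<\infty$, so Proposition 7 gives the reverse inequality.

For a Markov source we argue as in [1]. Take any stationary past-causal pair. For $t\ge\kappa$, the future $X_{>t}$ is conditionally independent of $(X_{\le0},Y_\kappa^t)$ given $X_1^t$. So $Y_\kappa^\infty$ is causal after $X_{\le0}$ is redrawn. Lemma 5 gives a causal $\kappa$-QJS pair with the same rate and distortion. ∎

## 4. Proof of Theorems 2 and 3(a)

We use Prokhorov's theorem for Young measures [10]:

> Let $P_n$ be probability measures on $\Omega\times\mathsf E$ with a common first marginal, where $\mathsf E$ is Polish. Suppose $\sup_n\int\Phi\,dP_n<\infty$ for a measurable $\Phi\ge0$ whose sections $\Phi(\omega,\cdot)$ have compact sublevel sets. Then there are a subsequence and a probability measure $P$ with the same first marginal such that $\int\Psi\,dP\le\liminf_n\int\Psi\,dP_n$ for every measurable $\Psi$ that is bounded below and lower semicontinuous in its second variable.

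In particular, integrals converge when $\Psi$ is bounded and continuous in its second variable.

**Lemma 8.** Assume the compactness hypothesis of Theorem 2. Consider past-causal blocks of lengths $n\to\infty$ with distortion at most $D$ and $\frac1nI(X_1^n;Y_1^n)\to r<\infty$. A subsequence of their tilings converges, in the sense above, to a stationary past-causal pair with distortion at most $D$ and $I^*\le r$. If $I(X_0;X_{<0})<\infty$, the rate of this pair exists and is at most $r$.

*Proof.* Take $\mathsf E=\mathsf B^{\mathbb Z}$ and $\Phi=\sum_t2^{-|t|}d(x_t,y_t)$. Stationarity and (2) pass to the limit, as in causal optimal transport [11]. The distortion bound passes to the limit by lower semicontinuity.

Let $Z_t=q(X_t)$, where $q$ is finite-valued. If $I(X_0;X_{<0})<\infty$, also allow $q$ to be the identity. In both cases
$$e_\ell:=I(Z_{\le0};Z_1^\ell)=\sum_{t=1}^{\ell}\big[I(Z_0;Z_{<0})-I(Z_0;Z_{1-t}^{-1})\big]=o(\ell).$$

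We use a block inequality of the type in [12]. For consecutive disjoint intervals $J_i\subset[1,n]$ of length $\ell$, and any $Y_1^n$,
$$I(Z_1^n;Y_1^n)\ge\sum_iI(Z_{J_i};Y_1^n\mid Z_{J_1},\dots,Z_{J_{i-1}})\ge\sum_i\big[I(Z_{J_i};Y_{J_i})-e_\ell\big].$$
Summing over the $\ell$ possible offsets gives
$$\frac1{n-\ell+1}\sum_{s=0}^{n-\ell}I(Z_{s+1}^{s+\ell};Y_{s+1}^{s+\ell})\le e_\ell+\frac{\ell\, I(Z_1^n;Y_1^n)}{n-\ell+1}.\tag{4}$$

The average of the window laws on the left is within $\ell/n$, in total variation, of the length-$\ell$ marginal of the tiling. Mutual information is convex in the channel and weakly lower semicontinuous. Hence the limit pair satisfies
$$I(Z_1^\ell;Y_1^\ell)\le\ell r+e_\ell .$$
This gives both upper bounds.

Finally, apply (4) to the stationary limit pair. It gives $\liminf_n\frac1nI(Z_1^n;Y_1^n)\ge(I(Z_1^\ell;Y_1^\ell)-e_\ell)/\ell$ for every $\ell$, so the limit in $n$ exists. ∎

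*Proof of Theorem 2.* Apply Lemma 8 to asymptotically optimal causal blocks. With Theorem 1 and Proposition 7, this proves the attainment claims in (a) and (b).

For (c), let $r\le\hat R(D)$ be the lower limit of the block infima when past-causal blocks are admitted. Lemma 8 and Proposition 7 give $\hat R(D)\le r$, so these infima converge to $\hat R(D)$. The processes admitted by Gorbunov and Pinsker are past-causal concatenations of blocks that meet the distortion constraint. They contain arbitrarily long admissible past-causal blocks, so their rate is at least $\hat R(D)$. Fixed-phase tiling gives the reverse inequality.

It remains to show that (a) needs a hypothesis on the source. Let $X_t=(G_t,\Theta_t)$, with squared error on $\mathbb R^2$. Here $G$ is i.i.d. standard normal, and $\Theta_t=\Theta_0+t\alpha \bmod 1$ is an independent stationary irrational rotation.

Finite quantizations of the rotation have zero entropy rate. Hence $R_c(D)=\frac12\log(1/D)$ for $0<D<1$. A stationary pair of this rate must spend all its distortion on $G$. It then reproduces $\Theta_0$ exactly, so $I(X_0;Y_0)=\infty$, a contradiction. ∎

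Theorem 3(a) follows by applying the last paragraph of Section 3 to the optimal pair.

## 5. Gaussian ARMA sources: proof of Theorem 3(b)

The past influences the future through a finite-dimensional space. We imitate this space using a finite past, at the cost of a small extra variance. We then subtract that variance from the noise of an optimal reconstruction.

Assume the source is centered, with spectral density $S$. Here $D_0=0$. If $D\ge EX_0^2$, take $Y=0$; so assume $D<EX_0^2$. Integrals are over the unit circle with normalized measure.

Let $H$ be the closed linear span of the $X_t$, with subspaces $H_{\le t}$, $H_{\ge t}$ and $H_a^b$. Since $S$ is bounded above and away from zero, $(X_t)$ is a Riesz basis of $H$.

**Step 1: an optimal Gaussian pair.** Theorem 2(a) gives an optimal stationary pair, which we center. Replace it by the Gaussian pair with the same covariances, a classical step [3]. This preserves the distortion. It does not increase $I(X_1^n;Y_1^n)$, because the Gaussian law maximizes the conditional differential entropy of $X_1^n$.

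In the original pair, (2) makes $Y_t$ orthogonal to $H\ominus H_{\le t}$. So the Gaussian pair has the past-causal form
$$Y_t=V_t+N_t,\qquad V_t=\sum_{j\ge0}a_jX_{t-j},\qquad a\in\ell^2,$$
where $N$ is stationary Gaussian noise independent of $X$. We have $a\ne0$, since $D<EX_0^2$.

Put $g=|\hat a|^2S$, and let $v$ be the density of the absolutely continuous part of the spectrum of $N$. With the convention $0/0=0$, Pinsker's formula [9] reads
$$\bar I=\tfrac12\int\log(1+g/v).\tag{5}$$
To verify it here, note that the chain rule and convergence of conditional variances give
$$\bar I=\tfrac12\log\frac{\operatorname{Var}(X_0|X_{<0})}{\operatorname{Var}(X_0|X_{<0},Y)} .$$
The denominator is the one-step prediction error of the process $X_t-E[X_t|Y]$, whose spectral density is $S/(1+g/v)$. The Kolmogorov–Szegő formula gives (5).

**Step 2: the noise can be taken large enough.** The rate is finite, so $\int v>0$. For $\mu>0$, let $v_\mu\ge0$ solve $v_\mu(v_\mu+g)=\mu g$. By continuity and monotone convergence, we can choose $\mu$ with $\int v_\mu=\int v$.

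Pointwise, $v_\mu$ minimizes $u\mapsto\log(1+g/u)+u/\mu$. So replacing $N$ by Gaussian noise with spectral density $v_\mu$ increases neither rate nor distortion. We may therefore assume $v=v_\mu$. Then $g/v\le(v+g)/\mu$, and so
$$\int|\hat a|^2/v<\infty.\tag{6}$$

**Step 3: the predictor space.** Let $\mathcal S$ be the linear span of the projections of $X_1,X_2,\dots$ onto $H_{\le0}$. Since $S$ is rational, the covariances eventually satisfy a linear recurrence. Thus $p=\dim\mathcal S$ is finite. The space $\mathcal T=H_{\le0}\ominus\mathcal S$ is orthogonal to $\mathcal S+H_{\ge1}$.

For $t\ge1$, write $V_t=F_t+P_t$, where
$$F_t=\sum_{j=1}^ta_{t-j}X_j,\qquad P_t=\sum_{j\le0}a_{t-j}X_j .$$
Let $s_t=\Pi_{\mathcal S}P_t$ be the projection of $P_t$ onto $\mathcal S$. We claim that, for some finite $C$,
$$\operatorname{Cov}(s)\preceq C\operatorname{Cov}(N)\tag{7}$$
as covariance kernels on the positive integers.

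Fix $\xi\in\mathcal S$. The sequence $\gamma_j=E[\xi X_j]$, $j\le0$, is a finite combination of shifts of the source covariance, so it is summable. For finitely supported $(c_t)_{t\ge1}$, write $\sum_tc_tV_t=\sum_jb_jX_j$. Then $|b_j|\le\int|\hat c||\hat a|$. By Cauchy–Schwarz,
$$\Big|E\Big[\xi\sum_tc_tP_t\Big]\Big|^2=\Big|\sum_{j\le0}b_j\gamma_j\Big|^2\le\|\gamma\|_1^2\Big(\int\frac{|\hat a|^2}{v}\Big)\int|\hat c|^2v .$$
The last integral is $\operatorname{Var}(\sum_tc_tN_t)$. Sum over an orthonormal basis of $\mathcal S$ and use (6). This proves (7).

**Step 4: exact simulation from a finite past.** Let $\Pi_m$ be the projection onto $H_{1-m}^0$. On the finite-dimensional space $\mathcal S$, it converges to the identity in norm. For large $m$ we can therefore define
$$L=\Pi_m\,(\Pi_{\mathcal S}\Pi_m|_{\mathcal S})^{-1}:\mathcal S\to H_{1-m}^0 .$$
Then $L\xi-\xi\in\mathcal T$ for $\xi\in\mathcal S$, and $\|L-\mathrm{id}\|\to0$. Fix $m$ with $C\|L-\mathrm{id}\|^2\le\frac12$.

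By (7), there is a centered Gaussian process $N'$, independent of $X$, with
$$\operatorname{Cov}(N')=\operatorname{Cov}(N)+\operatorname{Cov}(P-s)-\operatorname{Cov}(Ls-s)\succeq\tfrac12\operatorname{Cov}(N).$$
Set $Y'_t=F_t+Ls_t+N'_t$ for $t\ge1$. This process is causal from time $1-m$. Compare
$$Y_t=(F_t+s_t)+[P_t-s_t+N_t],\qquad Y'_t=(F_t+s_t)+[Ls_t-s_t+N'_t].$$
The bracketed Gaussian processes have the same covariance. Both are independent of $\mathcal S+H_{\ge1}$, which contains $X_1^\infty$ and every $F_t+s_t$. Hence $(X_t,Y'_t)_{t\ge1}$ has exactly the optimal stationary law.

The kernel $\operatorname{Cov}(Ls)$ has rank at most $p$, and by (7) it is at most $C'\operatorname{Cov}(N')$ for some $C'$. Therefore
$$I\big(X_{1-m}^0;(Y')_1^n\mid X_1^n\big)\le I\big(X;(Ls+N')_1^n\big)\le\tfrac p2\log(1+C').$$
After a time shift by $m$, this gives (3). Lemma 5 completes the proof, with $k=m+1$. ∎

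## 6. Hidden Markov sources: proof of Theorem 3(c)

Let $\Sigma_t$ be the hidden chain, with all transition probabilities at least $\delta\in(0,1)$. Given the chain, the symbols $X_t$ are independent, and $X_t$ has a strictly positive law determined by $\Sigma_t$.

For any initial law and $t\ge1$, the prediction filter $\pi_t=P(\Sigma_{t+1}=\cdot\mid X_1^t)$ has all entries at least $\delta$. We use the standard filter stability theorem [13]: there are $C_0<\infty$ and $\theta<1$ such that two runs of the filter, started from any two laws and fed the same $j$ symbols, end within $C_0\theta^j$ of each other in the sup norm.

Call a nonnegative function of a source sequence *$C$-regular* if changing any one symbol multiplies its value by at most $C$.

**Lemma 9.** There is $C<\infty$ such that, for every $n$, every causal kernel $Q$ attaining $R_n(D)$, and every $y\in\mathsf B^n$, the function $x\mapsto Q(y|x)$ is $C$-regular.

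*Proof.* Let $-\lambda$ be a subgradient of $R_n$ at $D$. Since $R_n(D_0)\le\log|\mathsf A|$, we have $0\le\lambda\le\log|\mathsf A|/(D-D_0)$. Thus $\lambda\max d\le c$ for a constant $c$ independent of $n$.

For a horizon $j$, a law $\pi$ of $\Sigma_1$, a causal kernel $Q'$ and a law $q'$ on $\mathsf B^j$, put
$$J(\pi,Q',q')=E_\pi\Big[\log\frac{Q'(Y_1^j|X_1^j)}{q'(Y_1^j)}+\lambda\sum_{t=1}^jd(X_t,Y_t)\Big].$$
Minimizing over $q'$ turns the first term into mutual information. So if $q$ is the output law of $Q$, then $(Q,q)$ jointly minimizes $J$ for horizon $n$ and the stationary initial law.

Define $V_j(\pi,q')=\min_{Q'}J$ and $V_j(\pi)=\min_{q'}V_j(\pi,q')$. These functions are bounded, and they are concave in $\pi$ because $J$ is affine in $\pi$.

*Two facts about concave functions.* Write $\operatorname{osc}=\sup-\inf$. If $\Phi$ is bounded and concave on the simplex, and $\pi,\pi'$ have all entries at least $\delta$, then
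$$\Phi(\pi)\ge\inf\Phi+\delta\operatorname{osc}\Phi,\qquad|\Phi(\pi)-\Phi(\pi')|\le\frac{\operatorname{osc}\Phi}{\delta}\,\|\pi-\pi'\|_\infty.\tag{8}$$
For the first, write $\pi$ as a mixture giving weight $\delta$ to any chosen law. For the second, use $\pi\ge(1-\|\pi-\pi'\|_\infty/\delta)\pi'$ and symmetry.

*The oscillation of $V_j$.* We use a concavity argument familiar from partially observed control; compare [14]. Outputting a constant first and ignoring $X_1$ gives $\sup V_{j+1}\le c+\sup V_j$. The expected first-step cost is always nonnegative, so conditioning on $(X_1,Y_1)$ gives
$$V_{j+1}(\pi)\ge E_\pi V_j(\pi_1)\ge\inf V_j+\delta\operatorname{osc}V_j .$$
Hence $\operatorname{osc}V_{j+1}\le c+(1-\delta)\operatorname{osc}V_j$. Since $V_0=0$, we get $\operatorname{osc}V_j\le c/\delta$ for all $j$.

*The cost after an output history.* For $t\ge1$ and $q(y_1^t)>0$, let
$$G_{y_1^t}(\pi)=V_{n-t}\big(\pi,q(\cdot|y_1^t)\big)\ge\inf V_{n-t}.$$
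The remaining cost of $(Q,q)$, given $Y_1^t=y_1^t$, is at least $E[G_{y_1^t}(\pi_t)\mid Y_1^t=y_1^t]$.

After this history we could replace both $Q$ and $q$ by a pair optimal for the initial law $E[\pi_t\mid Y_1^t=y_1^t]$. This would make the remaining cost at most $\sup V_{n-t}$ and leave all other costs unchanged. By joint minimality, $G_{y_1^t}(\pi_t)\le\sup V_{n-t}$ for some value of $\pi_t$.

The first part of (8) now gives $\operatorname{osc}G_{y_1^t}\le c/\delta^2$. By the second part, $G_{y_1^t}$ is $c\delta^{-3}$-Lipschitz on the possible filter values.

*The form of $Q$.* Every source word has positive probability. Backward induction with $q$ fixed, using the Gibbs variational principle at each step, therefore gives the known form [7]
$$Q(y_t\mid y_1^{t-1},x_1^t)\ \propto\ q(y_t|y_1^{t-1})\exp\{-\lambda d(x_t,y_t)-G_{y_1^t}(\pi_t)\}$$
on the support of $q$. Outside that support, $Q$ vanishes for every input.

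Changing $x_j$ changes the exponent only at times $t\ge j$, and there by at most $c\,1_{\{t=j\}}+c\delta^{-3}C_0\theta^{t-j}$. Normalization at most doubles this change. So we may take
$$\log C=2c+\frac{2cC_0}{\delta^3(1-\theta)}.\qquad∎$$

Let $\mathcal S$ be the finite-dimensional span of the functions $P(\Sigma_1=\sigma\mid X_{\le0})$. It contains the constant 1 and every function $P(X_1^t=x\mid X_{\le0})$. The next lemma plays the role of Step 4 in Section 5.

**Lemma 10.** For each $C\ge1$ there are $m$ and a linear map $T$, from bounded functions of $X_{\le0}$ to functions of $X_{1-m}^0$, such that:

1. $T1=1$, and $E[\xi\,Tf]=E[\xi f]$ for all $\xi\in\mathcal S$;
2. $Tf\ge0$ whenever $f$ is $C$-regular;
3. for each $w\in\mathsf A^m$ there is a bounded $\psi_w$ with $Tf(w)=E[\psi_wf]$.

*Proof.* Let $1,\xi_1,\dots,\xi_p$ be an orthonormal basis of $\mathcal S$. Write $E_m=E[\,\cdot\mid X_{1-m}^0]$. Filter stability gives $\|\xi_i-E_m\xi_i\|_\infty\to0$.

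Fix $m_0$ so large that the matrix $(E[\xi_iE_{m_0}\xi_j])$ is invertible. Then there are mean-zero functions $\phi_i$ of $X_{1-m_0}^0$ with $E[\phi_i\xi_j]=1_{\{i=j\}}$. Put
$$Kf=\sum_i\phi_i\,E[\xi_if].$$

Let $\Gamma=E[\,\cdot\mid X_{\le-r}]$. The hidden chain converges to equilibrium uniformly in its initial state, so we can fix $r$ with
$$\sum_i\|\phi_i\|_\infty\|\Gamma\xi_i\|_\infty\le\tfrac12 .$$
Set $\beta=C^{-r}$, and then fix $m\ge m_0$ with
$$\sum_i\|\phi_i\|_\infty\|\xi_i-E_m\xi_i\|_\infty\le\tfrac\beta2 .$$
With $f'=f-\beta\Gamma f$, define
$$Tf=\beta\,(Ef+K\Gamma f)+E_mf'+K(f'-E_mf').$$

Property 1 follows from $K1=0$, $E[Kf]=0$ and $E[\xi_jKf]=E[\xi_jf]$. Property 3 follows from self-adjointness of conditional expectations.

Suppose $f$ is $C$-regular. The function $\Gamma f$ averages $f$ over changes of $r$ symbols, so $\Gamma f\le C^rf$ and $f'\ge0$. By self-adjointness and the choices of $r$ and $m$,
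$$|K\Gamma f|\le\tfrac12Ef,\qquad|K(f'-E_mf')|\le\tfrac\beta2Ef'\le\tfrac\beta2Ef .$$
Hence $Tf\ge E_mf'\ge0$. ∎

*Proof of Theorem 3(c).* Optimal causal blocks exist by compactness. By Lemma 8, the laws $P_n$ of their tilings converge along a subsequence to an optimal stationary law $P$. For $x\in\mathsf A^t$ and $y\in\mathsf B^t$, let
$$f_{x,y}(u)=P(Y_1^t=y\mid X_{\le0}=u,\ X_1^t=x),$$
and define $f^{(n)}_{x,y}$ in the same way from $P_n$.

For each phase, $f^{(n)}_{x,y}$ is a product of block marginals, and a change of one symbol affects only one factor. Regularity is preserved by sums. So $f^{(n)}_{x,y}$ is $C$-regular by Lemma 9, and $Tf^{(n)}_{x,y}\ge0$.

For bounded $\psi$,
$$E[\psi f^{(n)}_{x,y}]=E_{P_n}\Big[\frac{\psi(X_{\le0})\,1\{X_1^t=x,\ Y_1^t=y\}}{P(X_1^t=x\mid X_{\le0})}\Big]\longrightarrow E[\psi f_{x,y}],$$
because the denominator is bounded away from zero. By property 3, $Tf_{x,y}\ge0$.

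Past-causality gives $\sum_{y_t}f_{x_1^t,y_1^t}=f_{x_1^{t-1},y_1^{t-1}}$, with $f=1$ for empty words. Since $T$ is linear and $T1=1$, the functions $Tf_{x,y}$ satisfy the same relations. Therefore
$$P\big((Y')_1^t=y\mid X\big)=(Tf_{X_1^t,\,y})(X_{1-m}^0)$$
defines a reconstruction $Y'$ that is causal from time $1-m$.

Apply property 1 with $\xi=P(X_1^t=x\mid X_{\le0})$. It gives
$$P(X_1^t=x,\ (Y')_1^t=y)=E[\xi\,Tf_{x,y}]=E[\xi f_{x,y}]=P(X_1^t=x,\ Y_1^t=y).$$
So $(X_t,Y'_t)_{t\ge1}$ has exactly the optimal stationary law. The extra $m$ source symbols add at most $m\log|\mathsf A|$ to the mutual information. Shift time by $m$ and apply Lemma 5. ∎

## 7. Proof of Theorem 4

In this section information is measured in bits. Let $A_t=(A_t(0),A_t(1))$ be pairs of fair bits, all independent of each other and of $S$. Define
$$X_t=(S_t,A_t,F_t),\qquad F_t=A_{t-1}(S_t).$$
A reproduction letter is $(s,f,j,b)\in\{0,1\}^4$. Its distortion is 0 if $s=S_t$, $f=F_t$ and $b=A_t(j)$, and 1 otherwise.

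Thus the encoder must reveal one bit of $A_t$ now, and must reveal $A_t(S_{t+1})$ at the next step. It saves a bit exactly when its chosen index $J_t$ predicts $S_{t+1}$.

**Upper bound.** For $t\ge k$, let $J_t$ be a fixed optimal predictor of $S_{t+1}$ from $S_{t-k+1}^t$. For $t<k$, let $J_t=0$. Put $Y_t=(S_t,F_t,J_t,A_t(J_t))$.

This pair is causal, stationary from time $k$, and has zero distortion. Given $S_1^n$, the outputs reveal one bit of $A_t$ if $J_t=S_{t+1}$ and two bits otherwise, for each $1\le t<n$. So the pair is $k$-QJS with rate $h(S)+1+\epsilon_k$. Letting $k\to\infty$ also gives
$$R_c(D)\le h(S)+1+\epsilon_\infty\qquad(D\ge0).$$

**Lower bound.** Take a causal $k$-QJS pair with distortion at most $D\le1/4$. The word $X_1^k$ carries the same information as $(S_1^k,A_1^k,F_1)$, and $(A_1^k,F_1)$ is independent of $S$. Causality therefore gives $P(J_k=S_{k+1})\le1-\epsilon_k$. By stationarity, the same bound holds at every $t\ge k$.

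For $t\ge k$, both $Y_t$ and $Y_{t+1}$ have zero distortion except on an event of probability at most $2D$. Outside that event they determine $S_t$, $S_{t+1}$, $A_t(J_t)$ and $A_t(S_{t+1})$. This leaves at most one bit of $(S_t,A_t)$ undetermined if $J_t=S_{t+1}$, and none otherwise. Conditioning on the exceptional event gives
$$H(S_t,A_t\mid Y_t,Y_{t+1})\le h_2(2D)+6D+1-\epsilon_k .$$
The word $X_k^n$ is determined by $F_k$ and $(S_t,A_t)_{k\le t\le n}$, and $X$ has entropy rate $h(S)+2$. Hence
$$\bar I\ge h(S)+1+\epsilon_k-h_2(2D)-6D .$$
Both displayed claims of the theorem follow.

**(a)** Let $S$ interleave $\kappa$ independent stationary symmetric binary Markov chains with flip probability $p\in(0,\frac12)$. Then $X$ is Markov of order $\kappa$. We have $\epsilon_{\kappa-1}=\frac12$ and $\epsilon_\infty=p$, so the gap is positive for small $D$.

**(b)** With distortion values $\{0,\infty\}$, every finite $D$ forces zero distortion. So $R^{(k)}(D)=h(S)+1+\epsilon_k$, and Theorem 1 gives $R_c(D)=h(S)+1+\epsilon_\infty$ for $D>0$.

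Now draw a random positive integer $L$, and let $S$ repeat a uniformly random word of length $L$. This process is stationary, and its infinite past determines its future, so $\epsilon_\infty=0$. Given $L>k$, the bits $S_1^{k+1}$ are independent and fair. Hence $\epsilon_k\ge\frac12P(L>k)$, which can be positive for all $k$ and can decay arbitrarily slowly. ∎
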